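\documentclass[12pt,DIV=10,final]{scrartcl}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}
\usepackage[final]{hyperref}

\newcommand{\set}[2]{\left\{#1 \;\middle|\; #2\right\}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Abs}[1]{\lVert #1\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RA}[1]{\Longrightarrow_{#1}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof that Regular Languages are Church-Rosser
  Congruential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  \textbf{Abstract.}\,
  This paper gives a short and elementary proof of a theorem of
  Diekert, Kufleitner, Reinhardt, and Walter: for any positive weights
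  on a finite alphabet $A$, every homomorphism from $A^*$ to a finite
  monoid factorizes through a finite, confluent, weight-reducing
  semi-Thue system of finite index. Thus every regular language is
  Church-Rosser congruential. We observe that such a system can be
  written down directly when all letters are heavy enough, and that
  light letters can be eliminated one at a time without changing what
  ``heavy enough'' means. Groups need no separate treatment, and the
  proof uses no marker words, no periodicity arguments, and no local
  divisors.
\end{abstract}

\section{Introduction}\label{sec:intro}

In 1988, McNaughton, Narendran, and Otto~\cite{MNO88} proposed to
describe languages by finite semi-Thue systems which are confluent and
length-reducing. They called a language \emph{Church-Rosser
  congruential} if it consists of finitely many congruence classes of
such a system. A word can then be tested for membership in linear
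time, by applying rules in any order and inspecting what remains.
Whether every regular language has such a description was open for
more than twenty years. Niemann and Waldmann~\cite{NW02} settled
special cases, Reinhardt and Th\'erien~\cite{RT03} announced a
solution for group languages, and Diekert, Kufleitner, and
Weil~\cite{DKW12} dealt with the star-free languages.

The question was answered in 2012 by Diekert, Kufleitner, Reinhardt,
and Walter~\cite{DKRW}. They proved more than was asked: the system
can be chosen to have finite index and to be weight-reducing for any
prescribed positive weights of the letters. Their proof has two
stages. The first and by far the longer one treats finite groups.
Inside an induction on the alphabet, it combines rules for periodic
factors with rules which act between two occurrences of a marker word.
Confluence depends on the theorem of Fine and Wilf, on a suitable
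order of the markers, and on specially designed representatives of the
group elements. The second stage passes from groups to monoids by an
induction with local divisors. The later accounts~\cite{DF17,DK16}
describe the same two stages, and Walter~\cite{Wal17} follows them in
his construction of Parikh-reducing systems for certain classes of
monoids. We know of no earlier proof along other lines.

Here we prove the full result (Theorem~\ref{thm:main}) by a single
induction in which the monoid never changes. By pumping, there is a
number $d$ such that every long word can be replaced by a lighter word
with the same image, at a loss of weight at most~$d$. If every letter
has weight at least $d$, then the obvious system, which replaces long
words by fixed representatives, is confluent. If some letter $a$ is
lighter than~$d$, then we bound the powers of $a$ by one rule and take
the words $a^i c$, for letters $c \neq a$, as the new letters. This
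decreases the number of words of weight less than~$d$. The point is
that the same $d$ works for the new alphabet, so the process comes to
an end.

Several ingredients come from earlier work. Carrying weights through
the induction is an idea of~\cite{DKRW}, and Lemma~\ref{lem:heavy}
extends the easy case in Section~3.1 of the arXiv version of that
paper, where all elements of a group have representatives of the same
weight. Lemma~\ref{lem:lift} is a variant of a construction
from~\cite{DKW12}, which is also used in~\cite{DKRW,Wal17}. There, one
letter separates blocks over all the other letters; we exchange the
two roles. The passage from $A$ to $a^*(A \setminus \{a\})$ is known
as Lazard elimination, and iterating it is a classical way to obtain
bases of free Lie algebras~\cite{Reu93} and comma-free
codes~\cite{Sch69}. What we add is the parameter~$d$, its invariance
under elimination (Lemma~\ref{lem:keep}), and the resulting induction.
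No result from the cited papers is assumed below.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Words and languages}

Alphabets are finite and may be empty. We write $A^*$ for the monoid
of words over $A$, $1$ for the empty word, and $\abs{w}$ for the
length of~$w$. If $w = puq$, then $u$ is a \emph{factor} of $w$. An
alphabet is \emph{weighted} if each letter $a$ carries a positive
integer $\Abs{a}$. The \emph{weight} $\Abs{w}$ of a word is the sum of
the weights of its letters. Only finitely many words have weight below
any given bound. The \emph{regular} languages are the sets
$\phi^{-1}(P)$, where $\phi : A^* \to M$ is a homomorphism to a finite
monoid and $P \subseteq M$. From now on, $A$ is a weighted alphabet
and $M$ is a finite monoid. Recall that for each $m \in M$ there are
arbitrarily large $n$ with $m^{2n} = m^n$.

\paragraph{Semi-Thue systems}

A \emph{semi-Thue system} $S$ over $A$ is a set of \emph{rules} $\ell
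\to r$ with $\ell, r \in A^*$. Each rule gives the \emph{steps} $p
\ell q \RA{S} p r q$ for $p,q \in A^*$. A word $u$ \emph{reduces} to
$v$ if zero or more steps lead from $u$ to $v$, and $u$ is
\emph{irreducible} if no step starts at $u$. The equivalence relation
generated by $\RA{S}$ is a congruence. Its quotient monoid is $A^*/S$,
and its number of classes is the \emph{index} of $S$. We call $S$
\emph{confluent} if any two congruent words reduce to a common word,
and \emph{weight-reducing} if $\Abs{\ell} > \Abs{r}$ for each rule.
In a weight-reducing system every word reduces to an irreducible one.

A \emph{weighted Church-Rosser system} is a semi-Thue system which is
finite, weight-reducing, and confluent. The word ``weighted'' is
dropped if the weight is the length. Each class of such a system
contains exactly one irreducible word, the \emph{normal form} of its
members. A homomorphism $\phi : A^* \to M$ \emph{factorizes through}
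$S$ if it is constant on every class, or equivalently, if $\phi(\ell)
= \phi(r)$ for each rule.

\begin{definition}\label{def:system}
  A \emph{system for} a homomorphism $\phi : A^* \to M$ is a weighted
  Church-Rosser system over $A$ of finite index through which $\phi$
  factorizes.
\end{definition}

We shall always prove confluence by exhibiting the normal forms.

\begin{lemma}\label{lem:nf}
  Let $S$ be weight-reducing. Suppose that a map $f : A^* \to A^*$ has
  finite image, fixes all irreducible words, and satisfies $f(u) =
  f(v)$ for every step $u \RA{S} v$. Then $S$ is confluent and has
  finite index.
\end{lemma}

\begin{proof}
  Any word $w$ reduces to an irreducible word $w'$, and $w' = f(w') =
  f(w)$. Since $f$ is constant on classes, congruent words reduce to a
  common word. Moreover, every class meets the finite set $f(A^*)$.
\end{proof}

\section{Heavy Letters}\label{sec:heavy}

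We begin with the case in which a system can be given at once. It is
described by comparing the weights of the letters with one number $d$,
which we introduce first.

\subsection{Gradual homomorphisms}

\begin{definition}\label{def:gradual}
  Let $\phi : A^* \to M$ be a homomorphism and let $d \geq 1$. A
  \emph{$d$-shortening} of $w \in A^*$ is a word $w' \in A^*$ with
  \begin{equation*}
    \phi(w') = \phi(w) \quad\text{and}\quad
    \Abs{w} - d \leq \Abs{w'} < \Abs{w}.
  \end{equation*}
  We call $\phi$ \emph{$d$-gradual} if all but finitely many words
  have a $d$-shortening.
\end{definition}

If $\phi$ is $d$-gradual, then there is an integer $N \geq 1$ such
that all letters have weight at most $N$, and all words of weight
greater than $N$ have a $d$-shortening. We call such an $N$ a
\emph{threshold}.

\begin{lemma}\label{lem:pump}
  Every homomorphism $\phi : A^* \to M$ is $d$-gradual for some $d$.
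\end{lemma}

\begin{proof}
  Let $d \geq 1$ bound the weights of all words of length at most
  $\abs{M}$. If $\abs{w} \geq \abs{M}$, then two of the prefixes of
  $w$ of lengths $0, \ldots, \abs{M}$ have the same image. Hence $w =
  xyz$ with $\phi(x) = \phi(xy)$ and $1 \leq \abs{y} \leq \abs{M}$,
  and $xz$ is a $d$-shortening of~$w$.
\end{proof}

\subsection{Alphabets without light letters}

Shortenings allow us to choose representatives whose weights lie in a
common interval of length $d$. If no letter is lighter than $d$, then
any nonempty context takes a representative beyond this interval. This
is all that confluence requires.

\begin{lemma}\label{lem:heavy}
  If $\phi : A^* \to M$ is $d$-gradual and $\Abs{a} \geq d$ for all $a
  \in A$, then there is a system for $\phi$.
\end{lemma}

\begin{proof}
  Let $N$ be a threshold, and call a word \emph{large} if its weight
  exceeds~$N$. For each $m \in M$ which is the image of a large word,
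  start with one such word and take $d$-shortenings until the word is
  no longer large. This yields a word $v_m$ with
  \begin{equation*}
    \phi(v_m) = m \quad\text{and}\quad N - d < \Abs{v_m} \leq N.
  \end{equation*}
  The system
  \begin{equation*}
    S = \set{\ell \to v_{\phi(\ell)}}
            {\ell \in A^*,\ N < \Abs{\ell} \leq 2N}
  \end{equation*}
  is finite and weight-reducing, and $\phi$ factorizes through it. We
  apply Lemma~\ref{lem:nf} with $f(w) = v_{\phi(w)}$ if $w$ is large,
  and $f(w) = w$ otherwise. The image of $f$ is finite. The shortest
  large prefix of a large word has weight at most $2N$, so it is a
  left side of $S$. Hence irreducible words are not large, and $f$
  fixes them.

  Consider a step $p \ell q \RA{S} p v_m q$, where $m = \phi(\ell)$.
  If $pq = 1$, then $f$ maps both words to $v_m$. Otherwise $\Abs{p
    v_m q} \geq \Abs{v_m} + d > N$. Then both words are large and have
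  the same image under $\phi$, and therefore also under $f$.
\end{proof}

\section{Arbitrary Weighted Alphabets}\label{sec:arbitrary}

The general case is reduced to Lemma~\ref{lem:heavy} by repeated
changes of the alphabet. We first study a single change.

\subsection{Elimination of a letter}\label{sec:elim}

Fix a homomorphism $\phi : A^* \to M$, a letter $a \in A$, and an
integer $n \geq 1$. Put
\begin{equation*}
  C = A \setminus \{a\} \quad\text{and}\quad
  K = \set{a^i c}{0 \leq i < 2n,\ c \in C}.
\end{equation*}
The submonoid $K^*$ of $A^*$ consists of the words which do not end in
$a$ and have no factor $a^{2n}$. Such a word is a product of elements
of $K$ in exactly one way: cut it after each letter from $C$. We may
therefore regard $K$ as an alphabet and $K^*$ as the free monoid over
it, where every word keeps the weight it has in~$A^*$. Let $\phi_K :
K^* \to M$ be the restriction of $\phi$. If $C$ is empty, then so is
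$K$, and $K^* = \{1\}$.

The first lemma takes a system over $K$ back to $A$. As
in~\cite{DKW12}, an extra letter in front of each rule ensures that
the rule is applied only at a cut.

\begin{lemma}\label{lem:lift}
  If $\phi(a^{2n}) = \phi(a^n)$ and $T$ is a system for $\phi_K$, then
  \begin{equation*}
    S = \{a^{2n} \to a^n\} \cup
        \set{c\ell \to cr}{c \in C,\ \ell \to r \in T}
  \end{equation*}
  is a system for $\phi$.
\end{lemma}

\begin{proof}
  The system $S$ is finite, and each of its rules decreases the weight
  and preserves the image under $\phi$. It remains to find a map $f$
  as in Lemma~\ref{lem:nf}. For $x \in K^*$, let $\widehat{x}$ be the
  normal form of $x$ with respect to $T$. For $w \in A^*$, let
  $\overline{w}$ be obtained from $w$ by replacing each maximal block
  $a^i$ with $i \geq 2n$ by $a^{n + (i \bmod n)}$. Then $\overline{w}$
  has no factor $a^{2n}$. If $w \in a^*$, we put $f(w) =
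  \overline{w}$. Otherwise there is a unique factorization
  \begin{equation*}
    \overline{w} = k \, x \, a^j \quad\text{with }
    k \in K,\ x \in K^*,\ 0 \leq j < 2n,
  \end{equation*}
  and we put $f(w) = k \, \widehat{x} \, a^j$. Since $T$ has finite
  index, $f$ has finite image.

  Let $w$ be irreducible for $S$. Then $\overline{w} = w$, which gives
  $f(w) = w$ if $w \in a^*$. Otherwise $w = k x a^j$ as above. If we
  had $x = y \ell z$ with $y,z \in K^*$ and a left side $\ell$ of~$T$,
  then $w$ would contain $c \ell$, where $c \in C$ is the last letter
  of $ky$. Thus $\widehat{x} = x$, and again $f(w) = w$.

  A step with the rule $a^{2n} \to a^n$ does not change
  $\overline{w}$, so it does not change $f(w)$. Finally, consider a
  step $p c \ell q \RA{S} p c r q$ with $c \in C$ and $\ell \to r \in
  T$. Write $\overline{p}\,c = ky$ and $\overline{q} = z a^j$ with $k
  \in K$, $y,z \in K^*$, and $j < 2n$. The words $c\ell$ and $cr$
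  begin and end with letters from $C$ and have no factor $a^{2n}$.
  Hence
  \begin{equation*}
    \overline{p c \ell q} = k \, (y \ell z) \, a^j
    \quad\text{and}\quad
    \overline{p c r q} = k \, (y r z) \, a^j.
  \end{equation*}
  As $y \ell z \RA{T} y r z$, the two words in parentheses have the
  same normal form, and $f(p c \ell q) = f(p c r q)$.
\end{proof}

The second lemma shows that $d$ survives the elimination. A shortening
over $A$ can leave $K^*$ in two ways: it may end in $a$, or it may
contain $a^{2n}$. We avoid the first by keeping the last letter, and
the second by changing only a factor which is lighter than $a^{2n}$.

\begin{lemma}\label{lem:keep}
  If $\phi$ is $d$-gradual with threshold $N$ and $n \geq 2N$, then
  $\phi_K$ is $d$-gradual.
\end{lemma}

\begin{proof}
  We show that every $w \in K^*$ with $\Abs{w} > 2N$ has a
  $d$-shortening in $K^*$. Among the factorizations $w = xvy$ with
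  $x,v,y \in K^*$ and $\Abs{v} > 2N$, choose one with $\Abs{v}$
  minimal. Write $v = uc$ with $u \in A^*$ and $c \in C$. We claim
  that
  \begin{equation*}
    N < \Abs{u} < \Abs{a^{2n}}.
  \end{equation*}
  The lower bound follows from $\Abs{c} \leq N$. If $v \in K$, then
  the upper bound holds because $u = a^i$ with $i < 2n$. Otherwise $v$
  is a product of two nonempty words from $K^*$. By minimality each of
  them has weight at most $2N$, and so $\Abs{u} < 4N \leq 2n \leq
  \Abs{a^{2n}}$.

  By the lower bound, $u$ has a $d$-shortening $u' \in A^*$. By the
  upper bound, $u'$ is too light to contain $a^{2n}$. Hence $u'c \in
  K^*$, and $x \, u'c \, y \in K^*$ is a $d$-shortening of~$w$.
\end{proof}

\subsection{The main result}

It remains to eliminate letters of weight less than $d$ until none is
left. An elimination may enlarge the alphabet and the threshold, and
it may even create new light letters. For this reason we count light
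words rather than light letters.

\begin{theorem}[Diekert, Kufleitner, Reinhardt, Walter~\cite{DKRW}]
  \label{thm:main}
  For every weighted alphabet $A$ and every finite monoid $M$, each
  homomorphism $\phi : A^* \to M$ factorizes through a weighted
  Church-Rosser system of finite index.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:pump} it suffices to fix $d$ and to prove the
  statement for all weighted alphabets $A$ and all $d$-gradual
  homomorphisms $\phi : A^* \to M$. We use induction on the number of
  words in $A^*$ of weight less than $d$.

  If every letter has weight at least $d$, then Lemma~\ref{lem:heavy}
  applies. Otherwise let $a \in A$ with $\Abs{a} < d$. Take a
  threshold $N$, choose $n \geq 2N$ with $\phi(a^{2n}) = \phi(a^n)$,
  and form $K$ as in Section~\ref{sec:elim}. By Lemma~\ref{lem:keep},
  $\phi_K$ is $d$-gradual. Since $K^* \subseteq A^* \setminus \{a\}$
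  and weights are unchanged, $K^*$ has fewer words of weight less than
  $d$ than $A^*$ has. So there is a system for $\phi_K$ by induction,
  and Lemma~\ref{lem:lift} turns it into a system for~$\phi$.
\end{proof}

As an example, let $\phi : \{a,b,c\}^* \to \Z/3\Z$ be the length
modulo $3$, with all letters of weight one. This homomorphism is
singled out in~\cite{DKRW} as a hard case. It is $3$-gradual, and
after eliminating $a$, $b$, $c$, $ab$, $ac$, $bc$ in this order, every
letter has weight at least~$3$. One application of
Lemma~\ref{lem:heavy} and six applications of Lemma~\ref{lem:lift}
give a system for~$\phi$.

Taking the length as the weight, we obtain the statement about
languages.

\begin{corollary}[\cite{DKRW}]\label{cor:main}
  The regular languages are exactly the unions of congruence classes
  of Church-Rosser systems of finite index. Hence every regular
  language is Church-Rosser congruential.
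\end{corollary}

\begin{proof}
  Let $L = \phi^{-1}(P)$ for a homomorphism $\phi : A^* \to M$ and $P
  \subseteq M$. Give all letters weight one, and let $S$ be the system
  provided by Theorem~\ref{thm:main}. Since $\phi$ is constant on each
  of the finitely many classes of $S$, the language $L$ is a finite
  union of classes. Conversely, if $S$ has finite index, then every
  union of classes is the preimage of a subset of the finite monoid
  $A^*/S$, and so it is regular.
\end{proof}

\begin{thebibliography}{10}

\bibitem{DF17}
V.~Diekert and L.~Fleischer.
\newblock Church-Rosser systems, codes with bounded synchronization
  delay and local Rees extensions.
\newblock In {\em WORDS 2017}. arXiv:1707.00101.

\bibitem{DK16}
V.~Diekert and M.~Kufleitner.
\newblock A survey on the local divisor technique.
\newblock {\em Theoretical Computer Science}, 610:13--23, 2016.
  arXiv:1410.6026.

\bibitem{DKRW}
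V.~Diekert, M.~Kufleitner, K.~Reinhardt, and T.~Walter.
\newblock Regular languages are Church-Rosser congruential.
\newblock arXiv:1202.1148, 2012. Journal version: {\em J.~ACM}, 62(5),
  2015. DOI: 10.1145/2808227.

\bibitem{DKW12}
V.~Diekert, M.~Kufleitner, and P.~Weil.
\newblock Star-free languages are Church-Rosser congruential.
\newblock {\em Theoretical Computer Science}, 454:129--135, 2012.
  arXiv:1111.4300.

\bibitem{MNO88}
R.~McNaughton, P.~Narendran, and F.~Otto.
\newblock Church-Rosser Thue systems and formal languages.
\newblock {\em J.~ACM}, 35(2):324--344, 1988.

\bibitem{NW02}
G.~Niemann and J.~Waldmann.
\newblock Some regular languages that are Church-Rosser congruential.
\newblock In {\em Developments in Language Theory, DLT 2001}, pages
  330--339. Springer-Verlag, 2002.

\bibitem{RT03}
K.~Reinhardt and D.~Th\'erien.
\newblock Some more regular languages that are Church Rosser
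  congruential.
\newblock In {\em 13.~Theorietag, Automaten und Formale Sprachen},
  pages 97--103, 2003.

\bibitem{Reu93}
C.~Reutenauer.
\newblock {\em Free Lie Algebras}.
\newblock Oxford University Press, 1993.

\bibitem{Sch69}
R.~A. Scholtz.
\newblock Maximal and variable word-length comma-free codes.
\newblock {\em IEEE Transactions on Information Theory},
  15(2):300--306, 1969.

\bibitem{Wal17}
T.~Walter.
\newblock Parikh-reducing Church-Rosser representations for some
  classes of regular languages.
\newblock arXiv:1703.10056, 2017.

\end{thebibliography}

\end{document}
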